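\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}

\title{Uniform hypergraphs without regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $r\ge2$ is a proper divisor of $k$ and $n$ is sufficiently large, then the full star is the unique largest $n$-vertex $k$-uniform hypergraph with no $r$-regular subgraph. This settles a conjecture of Kim, and the conclusion fails for all other pairs $k,r\ge 2$. We also answer a question of Kim by showing that, for $k\ge3$, the maximum number of edges is $(1+o(1))\binom{n-1}{k-1}$ if and only if $r\le 2^{k-1}$. Finally, we estimate the second-order term when $r\nmid k$.
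\end{abstract}

\maketitle

\section{Introduction}

How many edges force an $r$-regular subgraph? For graphs and $r=2$ the answer is $n$. For fixed $r\ge3$ it is $\Theta(n\log\log n)$, by a construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS} and a theorem of Janzer and Sudakov~\cite{JS}.

For hypergraphs, let $\ex(n,k,r)$ be the largest number of edges in an $n$-vertex $k$-uniform hypergraph with no $r$-regular subgraph. The \emph{full $k$-star}, which consists of all $k$-sets through one vertex, shows that $\ex(n,k,r)\ge\binom{n-1}{k-1}$ for $r\ge2$. In what follows $n$ is large in terms of $k$ and $r$. Mubayi and Verstra\"ete~\cite{MV} proved that the full $k$-star is the only extremal hypergraph when $r=2$ and $k\ge4$ is even. Han and Kim~\cite{HK} showed that $\ex(n,k,2)=\binom{n-1}{k-1}+\lfloor\frac{n-1}k\rfloor$ for odd $k\ge 3$. Recently Huang, Ma and Yang~\cite{HMY} obtained the latter value for all $k\ge4$ when only two pairs of disjoint edges with the same union are forbidden.

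The case $r\ge3$ was studied by Kim~\cite{Kim}. He proved that $\ex(n,k,r)=(1+o(1))\binom{n-1}{k-1}$ for $k\ge 2^{\lceil\log_2r\rceil-1}+2$, with a stability theorem for $k\ge2r+1$, and he asked for the least $r$ at which this asymptotic formula fails. He also proved that the full $k$-star is the only extremal hypergraph when $r\in\{3,4\}$, $r\mid k$ and $k\ge140r$. He conjectured the same for every $r$ and all sufficiently large multiples $k$ of $r$, and suggested that $k\ge2r$ may be enough. Our two main results answer the question and prove the conjecture in this stronger form.

\begin{theorem}\label{thm:asymptotic}
Let $k\ge3$ and $r\ge2$. Then $\ex(n,k,r)=O(n^{k-1})$, and the following hold.
\begin{enumerate}
\item[(i)] If $r\le2^{k-1}$, then $\ex(n,k,r)\le(1+O(n^{-1/(3r)}))\binom{n-1}{k-1}$.
\item[(ii)] If $r>2^{k-1}$, then $\ex(n,k,r)\ge\big(1+\frac{(k-1)!}{(k-1)^{k-1}}-o(1)\big)\binom{n-1}{k-1}$.
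\item[(iii)] If $r\le2^{k-2}$ and $\varepsilon\ge0$, then every $n$-vertex $k$-uniform hypergraph with at least $(1-\varepsilon)\binom{n-1}{k-1}$ edges and no $r$-regular subgraph has a vertex of degree at least $(1-O(\varepsilon+n^{-1/(3r)}))\binom{n-1}{k-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $r\ge2$, $r\mid k$ and $k\ge2r$, and let $n$ be sufficiently large. If $H$ is an $n$-vertex $k$-uniform hypergraph with no $r$-regular subgraph, then $|H|\le\binom{n-1}{k-1}$, with equality if and only if $H$ is a full $k$-star.
\end{theorem}

No other pair $k,r\ge2$ has this property (Example~\ref{ex:range}). When $r\nmid k$ the star can be enlarged, and Kim asked for the exponent of the excess. We obtain the following bounds.

\begin{theorem}\label{thm:nondiv}
Let $r\ge2$, $k\ge r+2$ and $r\nmid k$. Put $\ell=\lceil\log_2r\rceil$, $d=\gcd(k,r)$, $\alpha=\frac{k-3-\ell}{2^\ell-1}$ and $\beta=\frac{k-d}{r-d}$. Then
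$$\Omega(n^{k-1-\beta})\le\ex(n,k,r)-\binom{n-1}{k-1}\le O(n^{k-1-\alpha}).$$
\end{theorem}

For $k\ge3r$, both $\alpha$ and $\beta$ lie between $k/(6r)$ and $2k/r$. The error term in~\cite{Kim} saves a power of $n$ of order $1/r^2$.

We follow the stability approach of~\cite{MV,Kim}. The exact result in~\cite{Kim} stops at $r=4$ because it relies on a bound of order $n^{k-1}$ for hypergraphs without two pairs of disjoint edges with the same union. We avoid such bounds as follows. A small configuration of edges outside the star forces edges of the star to be missing. If few edges are missing, then many configurations are responsible for the same missing edges, and two of them can be glued into a configuration with twice as many edges. We repeat this until we reach $r$ edges which can be completed to an $r$-regular subgraph.

Section~\ref{sec:prelim} contains two general lemmas. Parts (i) and (iii) of Theorem~\ref{thm:asymptotic} are proved in Sections~\ref{sec:size} and~\ref{sec:structure}, and Theorem~\ref{thm:main} in Section~\ref{sec:exact}. Section~\ref{sec:other} contains the constructions, the proof of Theorem~\ref{thm:nondiv}, and the questions which remain open.

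\section{Preliminaries}\label{sec:prelim}

A \emph{$k$-graph} is a $k$-uniform hypergraph, which we identify with its set of edges. We write $d_H(u)$ for the degree of $u$ and $[k]=\{1,\dots,k\}$. An \emph{$r$-regular subgraph} is a nonempty set of edges covering every vertex either $r$ times or not at all. We always assume $r\ge2$. Logarithms are to base $2$, and implicit constants may depend on $k$ and $r$.

\begin{observation}\label{obs:count}
An $r$-regular subgraph $R$ of a $k$-graph covers exactly $k|R|/r$ vertices. No vertex lies in all edges of $R$.
\end{observation}

Indeed, if some vertex did, then $R$ would consist of $r\ge2$ distinct edges on $k$ vertices.

A \emph{sunflower} is a family of distinct sets any two of which have the same intersection, the \emph{core}. Removing the core from the sets leaves the \emph{petals}. We use the following refinement of the theorem of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

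\begin{theorem}[Bell, Chueluecha and Warnke~\cite{BCW}]\label{thm:sunflower}
There is an absolute constant $C_0$ such that, for $m,r\ge2$, every family of at least $(C_0r\log m)^m$ distinct $m$-sets contains a sunflower with $r$ petals.
\end{theorem}

The idea of counting matchings with a common union is due to Mubayi and Verstra\"ete~\cite{MV}, and Kim~\cite{Kim} combined it with sunflowers; see also~\cite{JST} for linear hypergraphs. We apply it to the edges through a small set of vertices of comparable degree, which greatly reduces the number of possible unions.

\begin{lemma}\label{lem:cover}
Let $k\ge3$ and let $H$ be an $n$-vertex $k$-graph with no $r$-regular subgraph. Then $|H|=O(n^{k-1})$. Moreover, for every integer $t\ge1$, some set of at most $t$ vertices meets all but $O(n^{k-1}t^{2-k}\log(2t))$ edges of $H$.
\end{lemma}

\begin{proof}
Order the vertices greedily, so that $v_i$ has maximum degree, say $d_i$, in $H_i=H-\{v_1,\dots,v_{i-1}\}$. Put $d_i=0$ for $i>n$. Then $n^{k-1}\ge d_1\ge d_2\ge\cdots$. We claim that for some $C=C(k,r)$ and all $t\ge1$,
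\begin{equation}\label{eq:recursion}
d_{2t}\le\max\{2^{1-k}d_t,\ C(n/t)^{k-1}\log(2t)\}.
\end{equation}
This is trivial for bounded $t$, so assume that $m=\lfloor t/(k2^k)\rfloor\ge2$ and $d_{2t}>2^{1-k}d_t$. For each $i$ with $t<i\le2t$, choose $d_{2t}$ edges of $H_i$ containing $v_i$. No edge is chosen twice, so we obtain $G\subseteq H_t$ with $|G|=td_{2t}$ and maximum degree at most $d_t<2^{k-1}d_{2t}$. Any $m$ edges of $G$ together meet at most $mkd_t\le|G|/2$ edges of $G$. Hence $G$ has at least $(|G|/2)^m/m!$ matchings of size $m$.

The union of such a matching contains at least $m$ of the vertices $v_{t+1},\dots,v_{2t}$. So the number of possible unions is at most
$$\binom tm\binom n{(k-1)m}\le\frac{t^m}{m!}\Big(\frac{en}m\Big)^{(k-1)m}.$$
Regard matchings as $m$-sets of edges. If $r$ matchings with the same union formed a sunflower, then its petals would be $r$ edge-disjoint nonempty matchings with the same union, and would form an $r$-regular subgraph. By Theorem~\ref{thm:sunflower}, each union therefore comes from fewer than $(C_0r\log m)^m$ matchings. Taking $m$-th roots gives $td_{2t}/2\le t(en/m)^{k-1}C_0r\log m$, which proves~\eqref{eq:recursion}.

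By induction on $a$, \eqref{eq:recursion} gives $d_{2^a}\le C'(a+1)(n/2^a)^{k-1}$, where $C'=\max\{1,2^{k-1}C\}$. By monotonicity, $d_i=O((n/i)^{k-1}\log(2i))$ for all $i$. Exactly $\sum_{i>t}d_i$ edges avoid $\{v_1,\dots,v_t\}$, and $|H|=\sum_i d_i$. As $k\ge3$, both assertions follow.
\end{proof}

The next lemma is a form of a theorem of Erd\H os~\cite{Erdos} which also appears in~\cite{Kim}. We include the short proof.

\begin{lemma}\label{lem:pairs}
For integers $m>a\ge0$ there is $C$ such that every $n$-vertex $m$-graph $G$ with at least $Cn^{m-2^{-a}}$ edges contains $2^a$ distinct pairs of disjoint edges, all with the same union.
\end{lemma}

\begin{proof}
The case $a=0$ holds because an intersecting $m$-graph has at most $mn^{m-1}$ edges. Let $a\ge1$ and let $C\ge2$ be large. By convexity, there are at least $\frac12C^2n^{m+1-2^{1-a}}$ triples $(A,x,y)$ with $|A|=m-1$, $x\ne y$ and $A\cup\{x\},A\cup\{y\}\in G$. So some $x,y$ occur with at least $\frac12C^2n^{m-1-2^{1-a}}$ sets $A$. By induction, these sets contain $2^{a-1}$ disjoint pairs with the same union. Each pair $\{A,A'\}$ gives the two pairs $\{A\cup\{x\},A'\cup\{y\}\}$ and $\{A\cup\{y\},A'\cup\{x\}\}$ in $G$.
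\end{proof}

\section{The number of edges of $H$}\label{sec:size}

In this section we prove Theorem~\ref{thm:asymptotic}(i). Let $k\ge3$ and $r\le2^{k-1}$, and let $H$ be a $k$-graph on an $n$-set $V$ with no $r$-regular subgraph. Put
$$\ell=\lceil\log r\rceil,\qquad\theta=2^{1-\ell},\qquad t=\lceil n^{\theta/k}\rceil,\qquad\eta=n^{-1/(3r)}.$$
We have $\frac1{r-1}\le\theta\le1$, so $\theta(k-2)/k>1/(3r)$. Hence
\begin{equation}\label{eq:errors}
t^2n^{-\theta}=O(\eta)\qquad\text{and}\qquad t^{2-k}\log(2t)=O(\eta).
\end{equation}

\begin{claim}\label{cl:common}
Let $X,Y$ be disjoint $s$-sets, where $1\le s\le k-\ell$. Then there are $O(n^{k-s-\theta})$ sets $A\subseteq V\setminus(X\cup Y)$ with $A\cup X,A\cup Y\in H$.
\end{claim}

\begin{proof}
Otherwise, by Lemma~\ref{lem:pairs}, these sets contain $2^{\ell-1}$ disjoint pairs with the same union. Attaching $X$ and $Y$ to each pair in both ways gives $2^\ell\ge r$ pairs of disjoint edges of $H$ with the same union. Any $r$ of these pairs form an $r$-regular subgraph.
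\end{proof}

Let $T$ be the set of at most $t$ vertices given by Lemma~\ref{lem:cover}. For $x\in T$ put $L_x=\{f\subseteq V\setminus T:f\cup\{x\}\in H\}$, and let $L=\bigcup_{x\in T}L_x$. At most $t^2n^{k-2}$ edges meet $T$ more than once. Since $\ell\le k-1$, Claim~\ref{cl:common} gives $|L_x\cap L_y|=O(n^{k-1-\theta})$ for $x\ne y$. By~\eqref{eq:errors},
\begin{equation}\label{eq:L}
|H|\le|L|+\sum_{\{x,y\}\subseteq T}|L_x\cap L_y|+O(\eta n^{k-1})\le|L|+O(\eta n^{k-1}).
\end{equation}
As $|L|\le\binom n{k-1}$, this proves Theorem~\ref{thm:asymptotic}(i).

\section{The rough structure of $H$}\label{sec:structure}

We keep the notation of Section~\ref{sec:size} and prove Theorem~\ref{thm:asymptotic}(iii). Thus $\ell\le k-2$ and $|H|\ge(1-\varepsilon)\binom{n-1}{k-1}$. Put $\delta=\varepsilon+\eta$, which we may assume to be small. Colour each $f\in L$ with some $x$ such that $f\in L_x$. By~\eqref{eq:L}, only an $O(\delta)$ proportion of the $(k-1)$-subsets of $V$ are uncoloured.

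Suppose that $A\cup\{a\}$ and $A\cup\{b\}$ have different colours $x$ and $y$, where $|A|=k-2$. Then $\{x,a\}$ and $\{y,b\}$ are disjoint, and each forms an edge with $A$. By Claim~\ref{cl:common} with $s=2$, there are $O(t^2n^2\cdot n^{k-2-\theta})=O(\eta n^k)$ such triples $(A,a,b)$.

Choose distinct vertices $a_1,\dots,a_{k-1},b_1,\dots,b_{k-1}$ uniformly at random, and put $f_i=\{b_1,\dots,b_i,a_{i+1},\dots,a_{k-1}\}$ for $0\le i\le k-1$. Each $f_i$ is uncoloured with probability $O(\delta)$, and $f_{i-1},f_i$ have different colours with probability $O(\eta)$. So $f_0$ and $f_{k-1}$ have the same colour with probability $1-O(\delta)$. Fix a value of $f_0$ for which the conditional probability is at least this large, and let $v$ be its colour. Then
$$d_H(v)\ge(1-O(\delta))\binom{n-k+1}{k-1}=(1-O(\delta))\binom{n-1}{k-1},$$
as required.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}

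Let $k\ge r+2$. For a $k$-graph $H$ on an $n$-set $V$ and a vertex $v$, write
$$H^*=\{e\in H:v\notin e\},\qquad M=\Big\{f\in\binom{V\setminus\{v\}}{k-1}:f\cup\{v\}\notin H\Big\}.$$
Then $|H|=\binom{n-1}{k-1}+|H^*|-|M|$.

Suppose that for infinitely many $n$ there is a $k$-graph $H$ with no $r$-regular subgraph which has at least $\binom{n-1}{k-1}$ edges and is not a full $k$-star. As $r\le2^{k-2}$, parts (i) and (iii) of Theorem~\ref{thm:asymptotic} give a vertex $v$ such that
\begin{equation}\label{eq:setting}
|M|\le|H^*|=\mu n^{k-1},\qquad0<\mu=o(1).
\end{equation}
We work with this sequence of hypergraphs and pass to subsequences freely. Implicit constants may now depend on the sequence, and $n$ is always large. The first two subsections do not assume that $r\mid k$, and will be used again in Section~\ref{sec:other}.

\subsection{Heavy sets}

An $s$-set $D\subseteq V\setminus\{v\}$ with $s\le k-1$ is \emph{heavy} if it lies in at least $\frac1{2r}\binom{n-1-s}{k-1-s}$ members of $M$, and \emph{light} otherwise. Similar notions are used in~\cite{Kim,HK,HMY}. By double counting and~\eqref{eq:setting},
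\begin{equation}\label{eq:heavy}
\text{the number of heavy $s$-sets is }O(\mu n^s).
\end{equation}
The case $|R|=1$ of the next lemma is essentially in~\cite{Kim}.

\begin{lemma}\label{lem:complete}
Let $R\subseteq H^*$, and let $W\subseteq V\setminus\{v\}$ be a set of at most $2k$ vertices containing every edge of $R$. Let $C_1,\dots,C_r$ be distinct subsets of $W$ of equal size with $|W\setminus C_i|\le k-1$. If each $u\in W$ lies in exactly $d_R(u)$ of them, then some $W\setminus C_i$ is heavy.

In particular, if $|W|\le2k-1$ and $e_1,\dots,e_r\in H^*$ are distinct subsets of $W$, then some $W\setminus e_i$ is heavy.
\end{lemma}

\begin{proof}
Suppose that all the sets $W\setminus C_i$ are light, and let $s$ be their size. Choose a uniformly random $(k-1-s)$-subset $S$ of $V\setminus(W\cup\{v\})$. For each $i$, the probability that $(W\setminus C_i)\cup S\in M$ is at most $(1+o(1))/(2r)$. So for some $S$, all $r$ sets $(W\setminus C_i)\cup S\cup\{v\}$ are edges of $H$. Together with $R$ they cover each vertex of $W\cup S\cup\{v\}$ exactly $r$ times, a contradiction. For the last assertion, take $R=\{e_1,\dots,e_r\}$ and $C_i=e_i$.
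\end{proof}

\begin{lemma}\label{lem:petals}
If $p\ge1$ and $p(r-1)\le k-1$, then every sunflower in $H^*$ with petals of size $p$ has $O(1+\mu^{1/(r-1)}n^p)$ petals.
\end{lemma}

\begin{proof}
Suppose that there are $N\ge r$ petals. Any $r$ edges of the sunflower span at most $2k-1$ vertices. By Lemma~\ref{lem:complete}, among any $r$ petals there are therefore $r-1$ whose union is heavy. So $\binom Nr\le N\cdot O(\mu n^{p(r-1)})$ by~\eqref{eq:heavy}.
\end{proof}

Let $\Delta$ be the largest number of edges of $H^*$ containing a given $(k-1)$-set. Taking $p=1$, we get
\begin{equation}\label{eq:Delta}
\Delta=O(1+\mu^{1/(r-1)}n)=o(n).
\end{equation}
Lemma~\ref{lem:cover} now allows us to remove all small heavy subsets from most edges by deleting a single vertex.

\begin{lemma}\label{lem:F}
Suppose that $\mu=\Omega(n^{3-k})$, and put $t=\lceil\mu^{-2/(2k-5)}\rceil$. Then $t=o(n)$, and there is a $k$-partite $F\subseteq H^*$ with parts $V_1,\dots,V_k$ such that $|F|=\Omega(\mu n^{k-1})$, $|V_1|\le t$, and for every $e\in F$ all subsets of $e\setminus V_1$ of size at most $k-2$ are light.
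\end{lemma}

\begin{proof}
The bound on $\mu$ gives $t=o(n)$. Since $k-\frac52>r-1$, we also have $t\mu^{1/(r-1)}=o(1)$. Hence $t\Delta=o(n)$ by~\eqref{eq:Delta}. Moreover $t\to\infty$, so $t^{2-k}\log(2t)=o(t^{5/2-k})=o(\mu)$. By Lemma~\ref{lem:cover}, some set $T$ of at most $t$ vertices meets all but $o(|H^*|)$ edges of $H^*$. Discard these edges, and choose a root $w(e)\in e\cap T$ for every other edge $e$.

Let $s\le k-2$. To specify an edge $e$ such that $e\setminus\{w(e)\}$ contains a heavy $s$-set, we choose the heavy set, the root, $k-2-s$ further vertices, and the last vertex. So the number of such edges is
$$O(\mu n^s\cdot t\cdot n^{k-2-s}\cdot\Delta)=o(\mu n^{k-1}).$$
Discard them too, for all $s\le k-2$. Now partition $V\setminus\{v\}$ at random into $V_1,\dots,V_k$, and keep the edges which meet every part and have their root in $V_1$. For some partition a constant proportion is kept. Finally, replace $V_1$ by $V_1\cap T$.
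\end{proof}

\subsection{Grids}

Let $F$ be as in Lemma~\ref{lem:F}. For $B\subseteq[k]$, a \emph{$B$-transversal} is a set consisting of one vertex from $V_b$ for each $b\in B$.

\begin{definition}
A \emph{type} consists of a partition $[k]=B_0\cup B_1\cup\dots\cup B_h$ into nonempty sets with $1\in B_0$, together with integers $s_1,\dots,s_h\ge2$. A \emph{grid} of this type consists of a $B_0$-transversal $Z$, its \emph{core}, and for each $i\in[h]$ a sequence of $s_i$ disjoint $B_i$-transversals. We require that every union of $Z$ with one member of each sequence is an edge of $F$; these unions are the \emph{edges} of the grid. The \emph{parameters} of the grid are
$$j=\prod_{i=1}^hs_i,\qquad q=\sum_{i=1}^h(s_i-1)|B_i|,\qquad z=|B_0|.$$
\end{definition}

Thus a grid $R$ has $j$ edges, its vertex set $V(R)$ has size $k+q$, and $z\ge k-q$. A type specifies $k+q$ \emph{positions}, and a grid is determined by the vertex in each position. We identify the positions of the core with the elements of $B_0$, so position $1$ holds the vertex of $V_1$. In a \emph{family} of grids, all members have the same type.

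A grid $R$ with core $Z$ is \emph{clean} if $(V(R)\setminus e)\cup Z'$ is light for every edge $e$ of $R$ and every $Z'\subseteq Z\setminus V_1$ with $q+|Z'|\le k-2$. By Lemma~\ref{lem:F}, $F$ itself is a family of clean grids with parameters $(1,0,k)$. Taking $Z'=\emptyset$ and $W=V(R)$ in the last part of Lemma~\ref{lem:complete}, we see that
\begin{equation}\label{eq:goal}
\text{there is no clean grid with $j\ge r$ and $q\le k-2$.}
\end{equation}
We shall contradict this by repeated use of the Cauchy--Schwarz step from~\cite{Erdos}.

\begin{lemma}\label{lem:glue}
Consider a family of $N\ge1$ clean grids with parameters $(j,q,z)$, and a set $B$ of core positions with $1\notin B$. Suppose that the grids have at most $N'\le N/2$ distinct restrictions to the positions outside $B$. Then for some $1\le b\le|B|$ there is a family of $\Omega(N^2/N')$ clean grids with parameters $(2j,q+b,z-b)$.
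\end{lemma}

\begin{proof}
At least $N^2/N'-N\ge N^2/(2N')$ ordered pairs $(R_1,R_2)$ of distinct grids agree outside $B$. For some nonempty $B'\subseteq B$, a constant proportion of these pairs differ in exactly the positions of $B'$. Let $P_1,P_2$ be the disjoint $B'$-transversals in the cores of $R_1,R_2$. Moving $B'$ out of the core and giving it the sequence $(P_1,P_2)$, we obtain a grid $R$ whose edges are those of $R_1$ and $R_2$. Distinct pairs give distinct grids, and the parameters are as stated with $b=|B'|$.

To see that $R$ is clean, let $e$ be an edge of $R$, say of $R_1$, and let $e'=(e\setminus P_1)\cup P_2$. For a subset $Z'$ of the core of $R$ which avoids $V_1$, we have
$$(V(R)\setminus e)\cup Z'=(V(R_2)\setminus e')\cup(P_2\cup Z').$$
Here $P_2\cup Z'$ lies in the core of $R_2$ and avoids $V_1$. As $R_2$ is clean, this set is light whenever its size is at most $k-2$.
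\end{proof}

\subsection{Doubling}

For the rest of this section, $k=rk'$ with $k'\ge2$. Applying Lemma~\ref{lem:complete} to a single edge and a partition of it into $r$ sets of size $k'$, we find that
\begin{equation}\label{eq:oneedge}
\text{every edge of $H^*$ contains a heavy $(k-k')$-set.}
\end{equation}
Let $\mathcal K$ be the family of $(k-2)$-sets which contain a heavy $(k-k')$-set. By~\eqref{eq:heavy}, $|\mathcal K|=O(\mu n^{k-2})$.

\begin{claim}
We have $\mu=\Omega(n^{1-r})$. In particular, Lemma~\ref{lem:F} applies.
\end{claim}

\begin{proof}
By~\eqref{eq:oneedge}, some $K\in\mathcal K$ lies in $\Omega(n)$ edges of $H^*$. Put $\rho=\mu^{1/(r-1)}n$. Since $2(r-1)\le k-1$, Lemma~\ref{lem:petals} shows that the graph $\{e\setminus K:K\subseteq e\in H^*\}$ has maximum degree $O(1+\rho)$ and matching number $O(1+\rho n)$. So $(1+\rho)(1+\rho n)=\Omega(n)$, which forces $\rho=\Omega(1)$. Finally, $r-1\le k-3$.
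\end{proof}

Call a family of grids with parameters $(j,q,z)$ \emph{large} if it has $\lambda\mu n^{k+q-j}$ members with $\lambda=\Omega(1)$, and \emph{very large} if moreover $\lambda\to\infty$. Thus $F$ is large.

\begin{claim}\label{cl:heavyglue}
Let $\mathcal G$ be a large family of clean grids with parameters $(j,q,z)$. Let $D$ be a set of positions which holds a heavy set in every member of $\mathcal G$, and let $B$ be a set of core positions disjoint from $D\cup\{1\}$.
\begin{enumerate}
\item[(a)] If $|B|=j+1$, then there is a large family of clean grids with parameters $(2j,q+b,z-b)$ for some $b\le j+1$.
\item[(b)] If $|B|=j$, and either $\mathcal G$ is very large or $1\notin D$, then there is a very large family of clean grids with parameters $(2j,q+b,z-b)$ for some $b\le j$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $N=|\mathcal G|=\lambda\mu n^{k+q-j}$. Put $\kappa=1$ if $1\in D$, and $\kappa=t/n=o(1)$ otherwise. By~\eqref{eq:heavy} and $|V_1|\le t$, the number of restrictions to the positions outside $B$ is $N'=O(\kappa\mu n^{k+q-|B|})$. In both cases $N/N'=\Omega((\lambda/\kappa)n^{|B|-j})\to\infty$. So Lemma~\ref{lem:glue} gives
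$$\Omega\big((\lambda^2/\kappa)\,\mu n^{k+q+|B|-2j}\big)$$
clean grids with parameters $(2j,q+b,z-b)$, where $b\le|B|$. It remains to note that $\lambda^2/\kappa=\Omega(1)$, and that $\lambda^2/\kappa\to\infty$ in case (b).
\end{proof}

\begin{claim}\label{cl:double}
Let $\mathcal G$ be a large family of clean grids with parameters $(j,q,z)$, where $j<r$ and $q<2j$.
\begin{enumerate}
\item[(a)] If $z\ge r+r/j$, then the conclusion of Claim~\ref{cl:heavyglue}(a) holds.
\item[(b)] If $z\ge r+1$ and $\mathcal G$ is very large, then the conclusion of Claim~\ref{cl:heavyglue}(b) holds.
\end{enumerate}
\end{claim}

\begin{proof}
For a position $u$, let $d(u)$ be the number of edges of a grid of $\mathcal G$ through the vertex in that position. Then $d(u)\le j$, with equality in the core, and $\sum_ud(u)=jk$. We construct sets of positions $C_i$, $i\in\mathbb Z_r$, such that each $u$ lies in exactly $d(u)$ of them.

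In both cases $z\ge r+1$, so we can choose distinct core positions $u_a\ne1$, $a\in\mathbb Z_r$. Put $u_a$ into $C_a,C_{a+1},\dots,C_{a+j-1}$. Each $C_i$ receives $j$ of these positions, and since $1\le j<r$, no two $C_i$ receive the same ones. Now list the other positions, those of the core first, writing each $u$ exactly $d(u)$ times in a row. Deal out this list cyclically to $C_0,C_1,\dots$. No set receives a position twice, as $d(u)<r$. The list has length $jk-jr$, so in the end the $C_i$ are distinct sets of size $jk'$. In case (a) we have $j(z-r)\ge r$, so every $C_i$ contains at least $j+1$ core positions.

The complement of $C_i$ has $k+q-jk'\le k-1$ positions, and $k+q\le2k$. By Lemma~\ref{lem:complete}, in each grid of $\mathcal G$ the complement of some $C_i$ holds a heavy set. Pass to a subfamily of size at least $|\mathcal G|/r$ in which $i$ is the same, and let $D$ be the complement of $C_i$.

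In case (b), apply Claim~\ref{cl:heavyglue}(b), with $B$ the set of positions $u_a$ in $C_i$. In case (a), take $j+1$ core positions in $C_i$. If position $1$ is not among them, apply Claim~\ref{cl:heavyglue}(a). If it is, then $1\notin D$, and Claim~\ref{cl:heavyglue}(b) applied to the other $j$ positions gives a stronger conclusion.
\end{proof}

Starting from $F$, Claim~\ref{cl:double}(a) produces grids whose number of edges is a power of two. When $k=2r$ and $r$ is slightly larger than a power of two, this uses too many vertices. The next claim provides another starting point.

\begin{claim}\label{cl:three}
Let $r\ge3$. Then there is either a large family of clean grids with parameters $(3,4,k-2)$, or a very large family of clean grids with $j=4$ and $q\le4$.
\end{claim}

\begin{proof}
For $e\in F$, the heavy set in~\eqref{eq:oneedge} has at most $k-2$ vertices, so it contains the vertex of $e\cap V_1$. Hence there is a pair $B\subseteq\{2,\dots,k\}$ such that $K(e):=e\setminus\bigcup_{b\in B}V_b$ belongs to $\mathcal K$ for $\Omega(\mu n^{k-1})$ edges $e\in F$. Recall that $|\mathcal K|=O(\mu n^{k-2})$. So for a small constant $c>0$, we can arrange at least half of these edges into disjoint groups of exactly $\lceil cn\rceil$ edges, with $K(e)$ constant on each group. There are $\Omega(\mu n^{k-2})$ groups.

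Since $\Delta=o(n)$, each group contains $\Omega(n^3)$ ordered triples of edges which form a sunflower with core $K(e)$. Altogether we obtain $\Omega(\mu n^{k+1})$ grids with parameters $(3,4,k-2)$, which is a large family. If at least half of them are clean, we are done.

Otherwise, in $\Omega(\mu n^{k+1})$ of these grids, two petals together with at most $k-6$ core vertices outside $V_1$ form a heavy set. We may assume that this set always occupies the same set $D$ of positions. Delete the remaining petal. Each resulting grid arises at most $\lceil cn\rceil$ times, so we obtain $\Omega(\mu n^k)$ grids with parameters $(2,2,k-2)$. This family is large, and its members are clean by Lemma~\ref{lem:F}. We have $1\notin D$, and at least three core positions lie outside $D\cup\{1\}$. Applying Claim~\ref{cl:heavyglue}(b) to two of them gives the second alternative.
\end{proof}

\subsection{Completing the proof}

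Consider the sequence $2,3,4,6,8,12,\dots$ of the integers $2^{a+1}$ and $3\cdot2^a$ with $a\ge0$, and let $J$ be its least term with $J\ge r$. In each of the following cases we find a clean grid contradicting~\eqref{eq:goal}.

\medskip\noindent\emph{Case 1: $J$ is a power of two.} If $J=r=2$, then one application of Claim~\ref{cl:double}(a) to $F$ gives a clean grid with $j=2$ and $q\le2\le k-2$. So let $J\ge4$. Then $r\ge3J/4+1$.

We show by induction that for every $j=2^a\le J$ there is a large family of clean grids with $j$ edges and $q\le j-1+a$. For $j=1$ take $F$. Suppose that we have such a family with $j\le J/2$. Then $j<r$ and $q\le3j/2-1$, because $a\le j/2$. Moreover $q\le r(1-1/j)$. This is clear for $j=1$, and for $j\ge2$ it follows from
$$r(1-1/j)\ge(3j/2+1)(1-1/j)\ge3j/2-1.$$
Hence $z\ge2r-q\ge r+r/j$, and Claim~\ref{cl:double}(a) completes the induction step. For $j=J$ we get $q\le3J/2-1\le2r-3<k-2$.

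\medskip\noindent\emph{Case 2: $3\mid J$, and the first alternative of Claim~\ref{cl:three} holds.} Here $r\ge2J/3+1$. We show by induction that for every $j=3\cdot2^a\le J$ there is a large family of clean grids with $j$ edges, $q\le j+1+a$ and $z=k-q+2$. For $j=3$ this is our assumption. Note that $j+1+a\le4j/3$. If $j\le J/2$, then $j<r$, $q<2j$ and
$$r(1-1/j)\ge(4j/3+1)(1-1/j)\ge4j/3-2\ge q-2.$$
Hence $z\ge2r-q+2\ge r+r/j$, and Claim~\ref{cl:double}(a) completes the induction step. For $j=J$ we get $q\le4J/3\le2r-2\le k-2$.

\medskip\noindent\emph{Case 3: $3\mid J$, and the second alternative of Claim~\ref{cl:three} holds.} We have a very large family of clean grids with $q\le j=4$. As long as $q\le j<r$, we have $z\ge2r-q\ge r+1$. So Claim~\ref{cl:double}(b) doubles $j$ and preserves both the inequality $q\le j$ and the property of being very large. We stop as soon as $j\ge r$. Since $r\ge3$, at that point $q\le j\le\max\{4,2r-2\}\le k-2$.

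\medskip
Thus the sequence of hypergraphs in~\eqref{eq:setting} does not exist. The full $k$-star has no $r$-regular subgraph by Observation~\ref{obs:count}, so Theorem~\ref{thm:main} is proved.\qed

\section{What if $r$ is large or is not a proper divisor of $k$?}\label{sec:other}

We first check that the range of Theorem~\ref{thm:main} cannot be extended. The example for $k=r$ is taken from~\cite{Kim}.

\begin{example}\label{ex:range}
Add one edge $e$ to the full $k$-star with centre $v$. If $r\nmid k$, the result has no $r$-regular subgraph. If $k=r$, the same holds after deleting one edge $f\cup\{v\}$ with $f\subset e$.
\end{example}

\begin{proof}
By Observation~\ref{obs:count}, an $r$-regular subgraph consists of $e$ and $r$ edges through $v$, and covers $k+k/r$ vertices. So $r\mid k$. If $k=r$, it must consist of all $k$-subsets of $e\cup\{v\}$.
\end{proof}

The next example proves Theorem~\ref{thm:asymptotic}(ii).

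\begin{example}
Fix two vertices $x,y$, and split the other $n-2$ vertices into $k-1$ parts of almost equal size. Let $H$ consist of all $k$-sets containing $x$ but not $y$, and all $k$-sets made of $y$ and one vertex from each part. Then $|H|=\big(1+\frac{(k-1)!}{(k-1)^{k-1}}+o(1)\big)\binom{n-1}{k-1}$, and $H$ has no $r$-regular subgraph with $r>2^{k-1}$.
\end{example}

\begin{proof}
Every edge contains exactly one of $x$ and $y$. By Observation~\ref{obs:count}, an $r$-regular subgraph covers both, so it has $2r$ edges and $2k$ vertices. If it has $a_i$ vertices in the $i$-th part, then $\sum_ia_i=2k-2$. The degree of $y$ gives $r\le\prod_ia_i\le2^{k-1}$.
\end{proof}

We turn to Theorem~\ref{thm:nondiv}. The lower bound refines a construction of Kim~\cite{Kim}, and uses the deletion argument of Brown, Erd\H os and S\'os~\cite{BES}.

\begin{proof}[Proof of Theorem~\ref{thm:nondiv}]
For the lower bound, fix two vertices $v,w$. Select each $(k-1)$-set avoiding them independently with probability $cn^{-\beta}$, where $c>0$ is a small constant. Let $j\le r$ be a positive multiple of $r/d$; note that $r/d\ge2$. Call a collection of $j$ selected sets \emph{bad} if it spans at most $k-2+jk/r$ vertices. Since $k>r$, the ratio $(jk/r-1)/(j-1)$ decreases with $j$, and it equals $\beta$ at $j=r/d$. So the expected number of bad collections is
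$$\sum_jO(c^jn^{k-2+jk/r-j\beta})=O(c^2n^{k-1-\beta}).$$
Deleting one set from each bad collection, we obtain a $(k-1)$-graph $G$ with $\Omega(n^{k-1-\beta})$ edges and no bad collection.

Add the edges $f\cup\{w\}$, $f\in G$, to the full $k$-star with centre $v$. By Observation~\ref{obs:count}, an $r$-regular subgraph would consist of $r$ edges through $v$ and $j$ added edges, where $1\le j\le r$. It would cover $k+jk/r$ vertices, including $v$ and $w$. Then $r/d$ divides $j$, and the added edges give a bad collection, a contradiction.

For the upper bound, we may assume $\alpha>0$ by Theorem~\ref{thm:asymptotic}. Suppose that for infinitely many $n$ there is $H$ with no $r$-regular subgraph and $|H|\ge\binom{n-1}{k-1}+n^{k-1-\alpha}$. Then~\eqref{eq:setting} holds with $\mu\ge n^{-\alpha}\ge n^{3-k}$, so Lemma~\ref{lem:F} gives $t$ and $F$. Put $\sigma=\frac{k-2-\ell}{2^\ell-1}$. Since $\alpha\cdot\frac{2k-3}{2k-5}\le\sigma$, we have
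$$\mu/t=\Omega(\mu^{(2k-3)/(2k-5)})=\Omega(n^{-\sigma}).$$

We show by induction that for $0\le a\le\ell$ there is a family of $\Omega(tn^{k+q-1-j\sigma})$ clean grids with $j=2^a$ and $q\le(j-1)\sigma+a$. For $a=0$ take $F$. Given such a family of size $N$ with $a<\ell$, we have
$$q+\lfloor j\sigma\rfloor+1\le(2j-1)\sigma+a+1\le k-2.$$
So we can choose a set $B$ of $\lfloor j\sigma\rfloor+1$ core positions with $1\notin B$. There are at most $N'=tn^{k+q-1-|B|}$ restrictions to the other positions, and $N/N'\to\infty$. Lemma~\ref{lem:glue} gives $\Omega(tn^{k+q+|B|-1-2j\sigma})$ clean grids with $2j$ edges, which completes the induction step. For $a=\ell$ we have $j\ge r$ and $q\le k-2$, contradicting~\eqref{eq:goal}.
\end{proof}

We leave two problems open. When $k=r$, Example~\ref{ex:range} shows that the star is not the only hypergraph of its size without an $r$-regular subgraph, but we do not know whether a larger one exists. Section~\ref{sec:exact} needs $k\ge2r$, and for $k=r$ we prove only the bound of Theorem~\ref{thm:asymptotic}(i).

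\begin{question}
Is $\ex(n,k,k)=\binom{n-1}{k-1}$ for every $k\ge3$ and all sufficiently large $n$?
\end{question}

Theorem~\ref{thm:nondiv} does not determine the exponent that Kim asked for. It comes closest when $r=2^\ell$ and $k$ is odd, where $\beta-\alpha=(\ell+2)/(r-1)$.

\begin{question}
Let $r\ge3$, $k>r$ and $r\nmid k$. What is the order of magnitude of $\ex(n,k,r)-\binom{n-1}{k-1}$?
\end{question}

\end{document}
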